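\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\calo}{\mathcal O}
\newcommand{\calp}{\mathcal P}
\newcommand{\ep}{\epsilon}
\newcommand{\vv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{stand}{Standing Assumption}

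\begin{document}
\title[Blocks over infinitesimal Hecke algebras]{The blocks of category $\calo$ over the infinitesimal Hecke algebras of $\mathfrak{sp}(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_\zeta$ be an infinitesimal Hecke algebra of $\mathfrak{sp}(2n)$ with $\zeta\neq0$; for $n=1$ this is the deformed symplectic oscillator algebra. We determine every block of its BGG category $\calo$, as the module category of an explicit quotient of an endomorphism algebra of singular Soergel bimodules. No integrality or regularity is assumed.

We then classify the finite-dimensional simple modules, compute their characters, decide when Weyl's theorem holds, and find the composition factors of all Verma modules for $n=1$. Finally, we show that for every $n$ some blocks are not Koszul.
\end{abstract}

\tableofcontents

\section*{Introduction}

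This paper concerns the BGG category $\calo$ over the algebras $H_\zeta$, the PBW deformations of $\mathfrak U(\mathfrak{sp}(2n)\ltimes\C^{2n})$ classified in \cite{EGG}. For $n=1$ they are the algebras $H_f$ of Khare \cite{K}. His main theorem is that, for a nonzero deformation, $\calo$ is a direct sum of highest weight categories, each equivalent to the module category of some finite-dimensional algebra. That algebra is not identified in \cite{K}, and the composition series of Verma modules with nonnegative integer highest weight is left open there. Our ground field is $\C$.

In the first part we identify these algebras for all $n$, all $\zeta\ne0$ and all blocks. We compute the Shapovalov determinant (Theorem \ref{Tdet}) and deduce that the simple modules of a block are indexed by double cosets $W_I\backslash W/W_J$ in a Weyl group (Theorem \ref{Tblocks}). The main result, Theorem \ref{Tmain}, is that the algebra of the block is
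\[
\End\Big(\bigoplus_y\widehat B_y\Big)\Big/(t_1,\dots,t_n,s_n,\dots,s_{N-1}).
\]
Here the $\widehat B_y$ are the completed indecomposable singular Soergel bimodules, and the $t_i,s_j$ are explicit central elements.

In the second part we classify the finite-dimensional simple modules for all $n$, with a branching rule and a character formula (Theorem \ref{Tfd}). For $n=1$ we answer Khare's question, and replace his bound $3\deg f+4$ on the length of a Verma module by the sharp bound $3\deg f+1$ when $\deg f\geq1$ (Theorem \ref{Tone}). One would next expect the blocks to be Koszul, as they are for semisimple Lie algebras \cite{BGS} and for triangular generalized Weyl algebras \cite{KT}. This is false for every $n$. For $n\geq2$ there are even blocks with regular central character that have no positive grading (Theorem \ref{Tkos}). We do not determine exactly which blocks are Koszul.

The closest earlier work is that of Losev and Tsymbaliuk \cite{LT}, who identify $H_\zeta$ with a quotient of a finite $W$-algebra. Through \cite{BGK,L,MS,Ba}, this gives a highest weight theory, makes the Verma multiplicities computable by Kazhdan--Lusztig polynomials, and reduces the classification of finite-dimensional modules to a problem about primitive ideals. So our multiplicity formula is an explicit form, with a different proof, of something known in principle. To our knowledge the block algebras, the closed formulae in Theorems \ref{Tdet} and \ref{Tfd} for general $n$, and the failure of Koszulity are new. Webster \cite{We} compares classical integral blocks with a different category of $W$-algebra modules, on which the center acts semisimply; in $\calo$ it is the Cartan subalgebra that does so. For Harish-Chandra bimodules, cf.\ \cite{St}. The analogues of Theorems \ref{Tdet} and \ref{Tfd} for $\mathfrak{gl}(n)$ are due to Ding and Tsymbaliuk \cite{DT}. The proof of Theorem \ref{Tdet} adapts that of Kac and Kazhdan \cite{KK}. The proof of Theorem \ref{Tmain} follows the deformation method of Soergel \cite{So} and Fiebig \cite{F}, and uses no translation functors.

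\section*{\bf Part 1 : General theory}

\section{Standard cyclic modules}

\noindent{\bf Setup :} Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Let $V=\C^{2n}$ have symplectic form $\omega$, and let $\g=\mathfrak{sp}(V)$. For $X,X'\in V$, let $r_j(X,X')\in\mathfrak U\g$ be the symmetrization of the coefficient of $\tau^{2j}$ in
\[
\omega\big(X,(1-\tau^2\xi^2)^{-1}X'\big)\det(1-\tau\xi)^{-1},\qquad \xi\in\g\cong\g^*.
\]
For $\zeta=\sum_{j=0}^m\zeta_jr_j$, let $H_\zeta$ be the quotient of $\mathfrak U\g\ltimes T(V)$ by the relations $[X,X']=\zeta(X,X')$. By \cite[Theorem 4.2]{EGG}, these $\zeta$ are exactly the invariant pairings for which the PBW theorem holds. For $n=1$ we get all the algebras $H_f$, with $m=\deg(1+f)$. For $n\geq2$, the relations proposed in \cite{K} are on this list only when $f$ is constant.

\begin{stand}
$\zeta\neq0$. Rescaling $V$, we take $\zeta_m=1$. We put $N=n+m$.
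\end{stand}

Let $\mathbf H$ be the version of $H_\zeta$ in which $\zeta_0,\dots,\zeta_{m-1}$ are central variables. Filter it by $\deg\g=2$, $\deg V=2m+1$, $\deg\zeta_j=4(m-j)$. Then $\gr\mathbf H$ is a polynomial ring, with a Poisson bracket of degree $-2$.

Let $\h$ be the Cartan subalgebra of $\g$, and $\Phi^+=\{\ep_i\pm\ep_j\ (i<j),\ 2\ep_i\}$. Let $X_i,Y_i\in V$ be a symplectic basis, of weights $\ep_i,-\ep_i$. The involution $\theta:X_i\leftrightarrow Y_i$ changes the sign of $\omega$. Hence $X^*=\theta X$, $\xi^*=-\theta\xi\theta$ defines an anti-involution of $\mathbf H$ that fixes $\h$ pointwise. For each $\alpha$ in $\Phi^+_\zeta=\Phi^+\cup\{\ep_1,\dots,\ep_n\}$, choose a root vector $e_\alpha$, with $e_{\ep_i}=X_i$, and put $f_\alpha=e_\alpha^*$. The set $\Phi_\zeta^+$ defines a partial order on weights and a Kostant partition function $p$. Define the \emph{height} by $\hgt\ep_i=n+1-i$.

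The $X_i$ need not commute when $n\geq2$. The next lemma replaces the triangular decomposition of \cite{K}; cf.\ \cite[\S4]{BGK}.

\begin{lemma}\label{Lideal}
Let $I_d$ be the span of the ordered monomials $f^{\ba}h^{\mathbf c}e^{\bb}$ with $\hgt e^{\bb}\geq d$. Then $I_d$ is the left ideal generated by all weight vectors of height $\geq d$.
\end{lemma}

\begin{proof}
Clearly $I_d$ contains these vectors and lies in that ideal. We show that $ue^\bb\in I_d$ whenever $\hgt e^\bb\geq d$, by induction on $\deg u+\deg e^\bb$. Take $u=f^\ba h^{\mathbf c}e^{\bb'}$. Then $e^{\bb'}e^\bb-e^{\bb'+\bb}$ has smaller degree and has height $\geq d$, so it is a sum of terms $u'e^{\bb''}$ of smaller degree with $\hgt e^{\bb''}\geq d$. Induction applies to these.
\end{proof}

\noindent{\bf Definitions :} Let $\delta=(n+\half,\dots,\tfrac52,\tfrac32)$. We label a weight $\lambda$ by $x=\lambda+\delta\in\C^n$. The Verma module $Z(x)$ is generated by a vector $\vv$ of weight $\lambda$ that is killed by all $e_\alpha$. By Lemma \ref{Lideal} it has basis $\{f^\ba\vv\}$. Its simple quotient $L(x)$ is the quotient by the radical of the contravariant form. The category $\calo$ consists of the finitely generated $\h$-diagonalizable modules whose weights lie below finitely many weights.

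\section{Central characters}

Let $\calp$ be the affine space of pairs $(x,\psi)$, where $x\in\C^n$ and $\psi(u)$ is a monic polynomial of degree $N$, taken modulo polynomials of degree $<n$. There is a unique representative of $\psi$ of the form
\[
\chi_x(u)=q_x(u)\prod_{i=1}^n(u-x_i^2).
\]
Here $q_x(u)$ is the divided difference $\psi[x_1^2,\dots,x_n^2,u]$. Write $q_x=\prod_{j=1}^m(u-\mu_j^2)$ and $\hat x=(x_1,\dots,x_n,\mu_1,\dots,\mu_m)$. Let $\widetilde W$ be the Weyl group of type $C_N$, and $W_m$ the group of signed permutations of the last $m$ coordinates. Then $\hat x$ identifies $\calp$ with $\C^N/W_m$. We grade $\C[\calp]$ by $\deg x_i=\deg\mu_j=2$. Translations of $x$ are always taken with $\psi$ fixed.

\begin{lemma}\label{Lhyp}
Suppose $0\neq\beta\in\Z^n$, and $\chi_x=\chi_{x-\beta}$ on an irreducible hypersurface $D\subset\calp$. Then, for some nonzero integer $k$, one of the following holds:
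\begin{enumerate}
\item $D=\{x_i\pm x_j=k\}$ with $i<j$, and $\beta=k(\ep_i\pm\ep_j)$;
\item $D=\{2x_i=k\}$ and $\beta=k\ep_i$;
\item $D=\{q_x((x_i-k)^2)=0\}$ and $\beta=k\ep_i$.
\end{enumerate}
In particular, $D$ is smooth and determines $\beta=\beta_D$. Moreover, some coefficient of $\chi_x-\chi_{x-\beta}$ vanishes to order exactly one along $D$.
\end{lemma}

\begin{proof}
The condition says that there is $w\in\widetilde W$ with $(w\hat x)_i=x_i-\beta_i$ for all $i\leq n$. So $D$ is the image of a hyperplane defined by these equations. Their nonzero linear parts $x_i-(w\hat x)_i$ are then proportional, and the $i$th one involves $x_i$. If two are nonzero, $w$ interchanges the two coordinates up to sign, and we get (1). If only one is nonzero, it is $2x_i$ or $x_i\pm\mu_j$, and we get (2) or (3).

The polynomial in (3) is monic and linear in the coefficient of $u^n$ in $\psi$. So it is irreducible and $D$ is smooth. Finally, if $\beta_i\neq0$, then the value of $\chi_x-\chi_{x-\beta}$ at $u=(x_i-\beta_i)^2$ is $\chi_x((x_i-\beta_i)^2)$, which is squarefree in $\C[\calp]$.
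\end{proof}

\begin{prop}\label{Pcenter}
There is a filtered isomorphism between $\C[\zeta_0,\dots,\zeta_{m-1}]$ and the ring of coefficients of $\psi$, under which:
\begin{enumerate}
\item $\mathbf H$ has central elements acting on $Z(x)$ by the coefficients of $\chi_x$;
\item $[X_n,Y_n]\vv=\gamma\,q_x((x_n-1)^2)\,\vv$ for a constant $\gamma\neq0$.
\end{enumerate}
\end{prop}

Part (2) computes $\psi$ from $\zeta$.

\begin{proof}
If $m=0$, then $\mathbf H$ is the tensor product of $\mathfrak U\g$ and a Weyl algebra. Now $Z(x)$ is the tensor product of the Verma module of $\rho$-shifted highest weight $x$ and the Fock module, of highest weight $-\half\sum\ep_i$. Both claims follow.

Let $m\geq1$. We quote two results. By \cite[Theorem 2.2(b) and its proof]{LT}, $\mathbf H$ is isomorphic, as a filtered algebra containing $\g$, to the $W$-algebra of $\mathfrak{sp}(2N)$ at a nilpotent of Jordan type $(2m,1^{2n})$. The $\zeta_j$ generate the same filtered subalgebra as the Casimir elements of degrees $2,4,\dots,2m$.

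This nilpotent is regular in the Levi subalgebra $\h\oplus\mathfrak{sp}(2m)$. So by \cite[\S4]{BGK}, highest weights are parametrized by $\C^N/W_m=\calp$. The center acts through the Harish-Chandra isomorphism onto $\C[\C^N]^{\widetilde W}$, and the first $n$ coordinates are $x=\lambda+\delta'$ for a constant $\delta'$. This gives (1) with $\delta'$ in place of $\delta$.

Write $[X_n,Y_n]\vv=c\,\vv$. Then $c$ is a nonzero multiple of $\zeta_0$ plus terms not involving $\zeta_0$, so it is irreducible. Where $c=0$, the vector $Y_n\vv$ is maximal, so $\chi_x=\chi_{x-\ep_n}$. Lemma \ref{Lhyp} now gives (2), again with $\delta'$.

It remains to show that $\delta'=\delta$. If $\lambda_i=\lambda_{i+1}$, then $f_{\ep_i-\ep_{i+1}}\vv$ is maximal. So $\delta_i'-\delta'_{i+1}=1$ by Lemma \ref{Lhyp}. Next, $[X_n,Y_n]\in\mathfrak U\g$ commutes with $f_{2\ep_n}$, and $f_{2\ep_n}^{\lambda_n+1}\vv$ is $\g$-maximal for $\lambda_n\in\N_0$. Hence $c$ is an even function of $\lambda_n+1$. It is also a nonconstant even function of $x_n-\half$, being proportional to $\psi[x_1^2,\dots,x_n^2,(x_n-1)^2]$. Thus $x_n=\lambda_n+\tfrac32$.
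\end{proof}

\section{The Shapovalov determinant}

Let $\det_\nu\in\C[\calp]$ be the determinant of the contravariant form on the weight space $\lambda-\nu$ of $Z(x)$, in the basis $\{f^\ba\vv\}$. We write $\doteq$ for equality up to a nonzero constant.

\begin{theorem}\label{Tdet}
\[
{\det}_\nu\doteq\prod_{k\geq1}\bigg(\prod_{\alpha\in\Phi^+}\big(\langle x,\alpha^\vee\rangle-k\big)^{p(\nu-k\alpha)}\prod_{i=1}^nq_x\big((x_i-k)^2\big)^{p(\nu-k\ep_i)}\bigg).
\]
\end{theorem}

\begin{proof}
We first find the leading term. The universal Verma module has associated graded $\C[\calp][f_\alpha]$. The operator $e_\alpha$ raises degree by at most $\deg e_\alpha-2$, and induces the derivation $\partial_\alpha=\{e_\alpha,-\}$. So $\langle f^\ba\vv,f^\bb\vv\rangle$ has degree at most $\deg f^\ba+\deg f^\bb-2|\ba|$, and its component of that degree is the constant term of $\partial^\ba f^\bb$.

This constant term is zero if $|\bb|>|\ba|$. By weights, it is also zero if $|\bb|=|\ba|$ and $\bb\neq\ba$. For $\bb=\ba$ it is $\ba!\prod_\alpha c_\alpha^{\ba_\alpha}$, where $c_\alpha$ is the constant term of $\partial_\alpha f_\alpha$. We have $c_\alpha\doteq\langle x,\alpha^\vee\rangle$ for $\alpha\in\Phi^+$. Also $c_{\ep_i}\doteq q_x(x_i^2)$, by Proposition \ref{Pcenter}(2) and $S_n$-symmetry. Hence $\det_\nu\neq0$, and up to a constant its leading term is
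\begin{equation}\label{Elead}
\prod_{\alpha\in\Phi_\zeta^+}c_\alpha^{\sum_{k\geq1}p(\nu-k\alpha)}.
\end{equation}

Now let $D$ be a component of $\{\det_\nu=0\}$, and work over its function field. Every composition factor $L(x-\beta)$ of the radical of $Z(x)$ satisfies $\chi_{x-\beta}=\chi_x$. So $D$ is listed in Lemma \ref{Lhyp}, with $k>0$, and $\beta=\beta_D$. For the same reason $Z(x-\beta_D)$ is simple. The Jantzen filtration along $D$ therefore shows that $\det_\nu$ vanishes on $D$ to order $m_D\,p(\nu-\beta_D)$, where $m_D$ is independent of $\nu$.

The equations in Lemma \ref{Lhyp} have leading forms $x_i\pm x_j$, $x_i$ and $q_x(x_i^2)$. These are pairwise non-proportional irreducible polynomials (the last is absent if $m=0$). Compare their exponents with \eqref{Elead}, and divide by the generating series of $p$. We get $m_D=1$ in cases (1) and (3). In case (2) we get $m_D=1$ for even $k$, and $m_D=0$ for odd $k$.
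\end{proof}

\section{Blocks in the BGG category}

Give the root system $C_N$ its standard positive roots, and let $\pr:\C^N\to\C^n$ be the projection to the first $n$ coordinates. Theorem \ref{Tdet} can be restated as follows.
\begin{itemize}
\item[$(*)$] The components $D$ of the zero sets of the $\det_\nu$ are the images of the hyperplanes $\langle\hat x,\alpha^\vee\rangle=k$. Here $k\in\N$, and $\alpha$ is a positive root of $C_N$ with $\pr\alpha\ne0$. We have $\beta_D=k\pr\alpha$.
\end{itemize}

\noindent{\bf Definitions :} Fix $\psi$ and $x$. Let $W\subset\widetilde W$ be the integral Weyl group of $\hat x$, generated by the reflections $s_\alpha$ with $\langle\hat x,\alpha^\vee\rangle\in\Z$. It consists of all $w$ for which $w\hat x-\hat x$ is in the root lattice \cite[\S3.4]{H}. Let $a$ be the dominant element of $W\hat x$, let $W_J$ be its stabilizer, and let $W_I=W\cap W_m$. Both are standard parabolic subgroups of $W$. Put
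\[
\Lambda=\pr(W\hat x).
\]
The map $w\mapsto\pr(wa)$ is a bijection $W_I\backslash W/W_J\to\Lambda$. Indeed, two elements of $Wa$ with the same projection differ by an element of $W_m$, which must then lie in $W$. We identify the two sets, and let $w_y$ be the longest element of the double coset $y$. Going up in the Bruhat order lowers the weight. The sets $\Lambda$ partition $\C^n$.

\begin{theorem}\label{Tblocks}\hfill
\begin{enumerate}
\item For $y\in\Lambda$, all composition factors of $Z(y)$ have highest weight in $\Lambda$.
\item There is exactly one $y_0\in\Lambda$ with $Z(y_0)$ simple. For every $y\in\Lambda$, it is the socle of $Z(y)$ and has multiplicity one in $Z(y)$.
\item $\calo$ is a finite length category, and is the direct sum of its indecomposable blocks $\calo(\Lambda)$. Each is a highest weight category, with standard objects $Z(y)$ for $y\in\Lambda$.
\end{enumerate}
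\end{theorem}

\begin{proof}[Proof of (1) and (2)]
Take the Jantzen filtration along a generic line through $(y,\psi)$. It shows that every composition factor of the radical of $Z(y)$ occurs in some $Z(y-\beta_D)$ with $(y,\psi)\in D$. By $(*)$ we have $y-\beta_D\in\Lambda$, so (1) follows by induction. In particular, Verma modules have finite length.

Choose $\hat y\in Wa$ antidominant for $W_I$. By $(*)$, $Z(y)$ is simple if and only if $\hat y$ is antidominant for $W$. So $y_0$ exists and is unique.

The weight spaces of depth at most $d$ in a Verma module have total dimension asymptotic to $c\,d^{|\Phi_\zeta^+|}$, with the same $c>0$ for all Verma modules. Every proper quotient has smaller order of growth, because $\gr Z(y)=\C[f_\alpha]$ is a domain and a nonzero submodule gives a nonzero ideal of it. So a simple submodule of $Z(y)$ has full growth. It is therefore a Verma module, hence $Z(y_0)$, and the quotient has no further such factor.
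\end{proof}

We prove (3) together with a deformed version. Let
\[
S=\C[[t_1,\dots,t_n,s_n,\dots,s_{N-1}]],
\]
with maximal ideal $\m$ and fraction field $K$. Let $H_S$ be the $S$-algebra with parameter $\tilde\psi=\psi+\sum s_ju^j$. For each $y\in\Lambda$, the point $(y+t,\tilde\psi)$ identifies $S$ with the completed local ring of $\calp$ at $(y,\psi)$.

Let $\calo_S$ be the category of finitely generated $H_S$-modules $M=\bigoplus_{z\in x+\Z^n}M_z$, with heights bounded above, where $\h$ acts on $M_z$ by $z+t-\delta$. Let $\Delta(y)\in\calo_S$ be the Verma module of highest weight $y+t$.

\begin{prop}\label{Pdef}
The objects of $\calo_S$ whose simple subquotients are indexed by $\Lambda$ form a direct summand. It is equivalent to $A$-\emph{mod}, where $A$ is an $S$-algebra, free of finite rank, with an anti-involution fixing every simple module. It is a highest weight category over $S$, with standard objects $\Delta(y)$, and its fiber at $\m$ is $\calo(\Lambda)$.
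\end{prop}

\begin{proof}
A nonsplit extension of simple modules in $\calo$ is standard cyclic or dual to such a module. By Theorem \ref{Tblocks}(1), there is none between different sets $\Lambda$. An extension in $\calo_S$ of non-isomorphic simple modules is killed by $\m$. So each $M/\m^kM$, and by completeness each $M\in\calo_S$, splits into components indexed by the sets $\Lambda$.

Fix $c$ bounding the heights of $\Lambda$, measured from $x$. Let $P^c(y)$ be the universal module generated by a vector of weight $y$ and having no weights of height $>c$. It represents $M\mapsto M_y$ on such modules, and its formation commutes with base change. By Lemma \ref{Lideal}, it has a filtration with $\Delta(y)$ on top, whose other subquotients are Verma modules of higher weight. So the $\Lambda$-component $\mathbf P$ of $\bigoplus_{y\in\Lambda}P^c(y)$ is a projective generator, and the category is a highest weight category. Put $A=\End(\mathbf P)^{op}$.

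The endomorphism ring of $\bigoplus P^c(y)$ is $\bigoplus_{y,z\in\Lambda}P^c(y)_z$. It is obtained from $\bigoplus(H_S)_{z-y}$ by specializing $\h$ and killing the products that pass through a height $>c$. This description is invariant under $*$. The resulting anti-involution fixes each simple module, because of the contravariant form. Hence it preserves the direct factor $A$.
\end{proof}

This proves Theorem \ref{Tblocks}(3); indecomposability follows from (2). We will use freely the standard properties of highest weight categories over a ring \cite[\S4]{R}:
\begin{itemize}
\item they are stable under base change, and BGG reciprocity holds;
\item $\Ext^1(\Delta(y),\Delta(z))=0$ unless $z>y$;
\item a module with a Verma flag is projective if $\Ext^1$ from it to every $\Delta(z)$ vanishes.
\end{itemize}

\section{Every block is described by singular Soergel bimodules}

Let $R=\C[v_1,\dots,v_N]$, with invariant subrings $R^I,R^J,R^W$. Put $C^{gr}=R^I\otimes_{R^W}R^J$, and let $C$ be its completion at the origin. For $y\in\Lambda$, let $R_y$ and $B_y$ be the standard bimodule and the indecomposable singular Soergel bimodule (see the appendix). Hats denote their completions. Put
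\[
\tilde\chi(u)=1\otimes\prod_{i=1}^N\big(u-(a_i+v_i)^2\big)\in C[u].
\]
Make $C$ an $S$-algebra by sending $t_i$ to $v_i\otimes1$, and $s_j$ to the coefficient of $u^j$ in $\tilde\chi-\psi$.

\begin{theorem}\label{Tmain}
Let $n\geq1$ and $\zeta\neq0$, and let $\calo(\Lambda)$ be any block.
\begin{enumerate}
\item $\calo(\Lambda)$ is equivalent to the category of finite-dimensional right modules over
\[
\End_C\Big(\bigoplus_{y\in\Lambda}\widehat B_y\Big)\Big/(t_1,\dots,t_n,s_n,\dots,s_{N-1}),
\]
with $\widehat B_y$ corresponding to the projective cover $P(y)$ of $L(y)$.
\item $[Z(z):L(y)]=P_{w_z,w_y}(1)$, the value at $1$ of a Kazhdan--Lusztig polynomial of $W$.
\item $\End_\calo(P(y_0))\cong C/\m C$.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. Let $w$ lie in the double coset $y$. The stabilizer of $wa$ in $W_m$ is $W_I\cap wW_Jw^{-1}$. So $v\mapsto w(a+v)$ identifies $\widehat R_y$ with the completed local ring of $\calp$ at $(y,\psi)$. In other words, the composite $S\to C\to\widehat R_y$ is an isomorphism, and $\tilde\chi$ maps to $\chi_{y+t}$. We write $S_y=\widehat R_y$. Then $C\subset\prod_yS_y$ and $C_K=K^\Lambda$; let $1_y\in C_K$ be the primitive idempotents. By Theorem \ref{Tdet}, $A_K$ is split semisimple with simple modules $\Delta(y)_K$. So its center is also $K^\Lambda$.

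\begin{lemma}\label{Lcodim}
Let $\p\subset S$ be a prime of height one, and $T$ the completion of $S_\p$. Then $\Lambda$ is partitioned into singletons and pairs $\{y>z\}$, so that:
\begin{enumerate}
\item these are the blocks of $A_T$;
\item $C_T$ has one factor $T$ for each singleton, and one factor $C_{y,z}=\{(c,c')\in T^2:c\equiv c'\bmod\p\}$ for each pair;
\item $C_T$ is generated over $T$ by its idempotents and the coefficients of $\tilde\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $y$, the prime $\p$ lies over the generic point of $\calp$ or of a hypersurface $D$. By Lemma \ref{Lhyp}, there is at most one $z\neq y$ with $\chi_{z+t}\equiv\chi_{y+t}\bmod\p$. Call $\{y,y-\beta_D\}$ a pair if $D$ is as in $(*)$. Over the residue field of $T$, the Verma module indexed by $y$ is reducible exactly when $y$ is the upper member of a pair. Its radical then has composition factors indexed by the lower member. This proves (1).

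Two weights $y\neq z$ belong to the same local factor of $C_T$ if and only if the maps $C\to S_y$ and $C\to S_z$ agree modulo $\p$. Fix $w$ in the double coset $y$, and a geometric point $v$ of the formal disc over $\p$. The maps agree if and only if $w'v=wv$ for some $w'$ in the double coset $z$.

Since $v$ has codimension one, this means that $w'=s_\alpha w$ for a reflection $s_\alpha\in W$ with $\langle wv,\alpha^\vee\rangle=0$. Equivalently, $w(a+v)$ lies on a hyperplane $\langle-,\alpha^\vee\rangle=k$ with $k\in\Z$ and $z=y-k\pr\alpha$. By $(*)$, this says that $\{y,z\}$ is a pair. For a pair, Lemma \ref{Lhyp} shows that some coefficient of $\chi_{y+t}-\chi_{z+t}$ is a uniformizer of $T$. This gives (2) and (3).
\end{proof}

By Proposition \ref{Pcenter} and Lemma \ref{Lcodim}, $C_T\subset A_T$ for every $\p$. As $A$ is free over $S$, it is the intersection of its localizations at these primes. Hence $C$ is a central subalgebra of $A$. It is fixed by the anti-involution, since the latter fixes each $\Delta(y)_K$.

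Let $P_0=A\mathbf e$ be the projective cover of $L(y_0)$, and define the exact functor
\[
\V:A\text{-mod}\to C\text{-mod},\qquad \V M=\mathbf eM.
\]
By Theorem \ref{Tblocks}(2), $\V\Delta(y)\cong S_y$, and every $\Delta(y)$ occurs exactly once in a Verma flag of $P_0$. In particular, $\V$ is an equivalence over $K$.

\begin{lemma}\label{Lfaith}
If $M$ has a Verma flag and $M'$ is finitely generated and torsion-free over $S$, then $\Hom_A(M',M)=\Hom_C(\V M',\V M)$.
\end{lemma}

\begin{proof}
The action map $M\to\Hom_S(\mathbf eA,\mathbf eM)$ is a map of finite free $S$-modules. It is injective modulo $\m$, because the socle of $M/\m M$ involves only $L(y_0)$. So it is split injective, and stays injective after tensoring with $K/S$. Thus $\V$ kills no nonzero submodule of $M_K/M$.

A map $\V M'\to\V M$ comes from a unique map $M'_K\to M_K$. The image of $M'$ in $M_K/M$ is killed by $\V$, hence is zero.
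\end{proof}

\noindent{\bf Definitions :} A \emph{lattice} is a finitely generated $C$-module that is torsion-free over $S$. Enumerate $\Lambda$ as $y_1,y_2,\dots$ by weakly decreasing height; this is compatible with the Bruhat order. For a lattice $U$, put
\[
U_{\leq i}=U\cap(1_{y_1}+\dots+1_{y_i})U_K,\qquad U^{\geq i}=U/U_{\leq i-1}.
\]
We say $U$ \emph{has a flag} if every $U_{\leq i}/U_{\leq i-1}$ is free over $S$. If an $A$-module $M$ has a Verma flag, then $M_{\leq i}/M_{\leq i-1}$ is a sum of copies of $\Delta(y_i)$. The functor $\V$ commutes with these truncations.

\begin{lemma}\label{Lext}
If $P$ is a projective $A$-module, then $\Ext^1_C(\V P^{\geq i},S_{y_i})=0$.
\end{lemma}

\begin{proof}
Write $y=y_i$ and $Q=\V P^{\geq i}$.

\emph{Step 1: $1_yQ=1_y\V P$ is free over $S$.} We may take $P=A$. The anti-involution gives $\V A=\mathbf eA\cong A\mathbf e^*\cong P_0$ as $C$-modules. The dual $\nabla(y)$ of $\Delta(y)$ has simple head $L(y_0)$, by Theorem \ref{Tblocks}(2). So $P_0$ maps onto $\nabla(y)$. The induced surjection $1_yP_0\to\nabla(y)$ is between torsion-free modules of equal rank, and so is bijective. Finally, $\nabla(y)$ is free.

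\emph{Step 2: every extension $0\to S_y\to U\to Q\to0$ splits over each $T$ of Lemma \ref{Lcodim}.} Consider the factor of $C_T$ containing $y$. Suppose $y$ is a singleton or the lower member of a pair. Then this component of $U_T$ is torsion-free and supported on $y$ alone. So $C_T$ acts on it through $T$, and the extension splits.

Suppose $y$ is the upper member of $\{y>z\}$. The indecomposable projectives in this block of $A_T$ are $\Delta(y)_T$ and a module $P'$ whose flag involves both $y$ and $z$. Since each Verma module occurs once in $P_0$, the component of $(P_0)_T$ in the block is $P'$. So $\V P'=\End P'$ is a local ring between $C_{y,z}$ and $T^2$, hence equals $C_{y,z}$. The component of $Q_T$ is therefore a sum of copies of $C_{y,z}$ and of $(S_y)_T$. An extension of either by $(S_y)_T$ splits: the first is projective, and the second was treated above.

\emph{Step 3.} The kernel of the surjection $1_yU\to1_yQ$ is a fractional ideal $S'\supset S_y$. By Step 2, it equals $S_y$ at every prime of height one, so $S'=S_y$. By Step 1, there is an $S$-linear retraction $1_yU\to S_y$. It is $C$-linear, since $C$ acts on $1_yU$ through $S$. Its composite with $U\to1_yU$ splits the extension.
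\end{proof}

\begin{lemma}\label{Lsurj}
Every lattice with a flag is isomorphic to $\V M$ for some $M$ with a Verma flag.
\end{lemma}

\begin{proof}
We use descending induction on $i$, for lattices $U=U^{\geq i}$. By induction there is an exact sequence
\[
0\to S_{y_i}^k\to U\to\V M'\to0,
\]
where $M'=(M')^{\geq i+1}$ has a Verma flag. A surjection from a projective $P$ onto $M'$ factors through $P^{\geq i}$. Let $M''$ be the kernel of $P^{\geq i}\to M'$. By Lemma \ref{Lext}, the map $\V P^{\geq i}\to\V M'$ lifts to $U$. The lift restricts to a map $\V M''\to S_{y_i}^k$. By Lemma \ref{Lfaith}, this comes from a map $M''\to\Delta(y_i)^k$. Take $M$ to be the pushout of $P^{\geq i}$ along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $B=B_y$. By (A1) in the appendix, $\widehat B$ is a lattice with a flag. So $\widehat B=\V M$ by Lemma \ref{Lsurj}. We claim that $M$ is projective.

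First, $\Ext^1_{C^{gr}}(B^{\geq i},R_{y_i})=0$ for every $i$. Indeed, consider a graded extension $U$ of $B^{\geq i}$ by a shift of $R_{y_i}$. The part of $U$ supported on $y_i$ is torsion-free, hence is an $R_{y_i}$-module. It is free, being an extension of free modules. So $U$ has a $\nabla$-flag, and the multiplicities add. By (A2), the projection $B\to B^{\geq i}$ lifts to $U$. The lift kills $B_{\leq i-1}$ by support, and so splits the extension.

Completing, we get $\Ext^1_C(\widehat B^{\geq i},S_{y_i})=0$. By Lemma \ref{Lfaith}, $\Ext^1_A(M^{\geq i},\Delta(y_i))=0$. Also $\Ext^1_A(M_{\leq i-1},\Delta(y_i))=0$, by the ordering. Hence $\Ext^1_A(M,\Delta(y_i))=0$ for all $i$, which proves the claim.

Since $B$ is indecomposable as a graded module, $\End_C(\widehat B)$ is local. So $M$ is indecomposable. The lowest member of its Verma flag is $\Delta(y)$, so $M$ is the projective cover of $L(y)$ in $A$-mod. Lemma \ref{Lfaith} and reduction modulo $\m$ now give (1). Part (2) follows from BGG reciprocity and (A3).

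Finally, $C^{gr}$ is a cyclic singular Soergel bimodule with full support. Up to a shift it is therefore $B_{y_0}$, which gives (3).
\end{proof}

\begin{remark}
The elements $s_j$ are in general not homogeneous, so the block need not inherit the grading of the bimodules. Section \ref{Skos} shows that this cannot be repaired.
\end{remark}

\section*{\bf Part 2 : Applications}

\section{Finite-dimensional simple modules}

For a dominant integral weight $\nu$ of $\g$, write $V_l$ for the simple $\g$-module of highest weight $\nu$, where $l=\nu+\rho$.

\begin{theorem}\label{Tfd}\hfill
\begin{enumerate}
\item $L(x)$ is finite-dimensional if and only if there is $b$ such that $\chi_x(b^2)=0$ and $x_1>\dots>x_n>b>0$ all lie in $\half+\Z$.
\item In that case, let $b_i$ be the largest element of $\half+\N_0$ with $b_i<x_i$ and $\chi_x(b_i^2)=0$. Then, as a $\g$-module,
\[
L(x)=\bigoplus_{l\in\Z^n,\ b_i<l_i<x_i}V_l .
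\]
\item With $z_j=e^{\ep_j}$, its character is
\[
\ch L(x)=\frac{\det\big(z_j^{x_i}+z_j^{-x_i}-z_j^{b_i}-z_j^{-b_i}\big)}{\prod_j\big(z_j^{1/2}-z_j^{-1/2}\big)\cdot\det\big(z_j^{n+1-i}-z_j^{-(n+1-i)}\big)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak n_-\subset\g$ be the negative nilpotent subalgebra. For $k\in\N_0^n$, put $l=\lambda-k+\rho$, so that $l_i=x_i-k_i-\half$. Suppose no $\langle l,\alpha^\vee\rangle$, $\alpha\in\Phi^+$, is a negative integer. Then the extremal projector of $\g$ \cite{AST} is defined on vectors of weight $\lambda-k$, and is regular in the parameters there. It projects onto the $\g$-maximal vectors, along the image of $\mathfrak n_-$. Let $w_k$ be the projection of $Y^k\vv$.

The vectors $Y^k\vv$ span $Z(x)/\mathfrak n_-Z(x)$. So $w_k$ spans the $\g$-maximal vectors of its weight, both in $Z(x)$ and in $L(x)$. It is zero in $L(x)$ if and only if $\mathcal N_k=\langle w_k,w_k\rangle$ vanishes.

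Generically, $Z(x)$ is the orthogonal sum of the $\g$-Verma modules generated by the $w_k$, and the change of basis is unitriangular. Hence
\[
{\det}_\nu\doteq\prod_k\mathcal N_k^{\,p_\g(\nu-k)}\,{\det}^{\g}_{\nu-k}(\lambda-k),
\]
where $p_\g$ and $\det^\g$ are the Kostant function and Shapovalov determinant of $\g$. Insert Theorem \ref{Tdet} and Shapovalov's formula. Take generating series of divisors, use $p(\nu)=\sum_kp_\g(\nu-k)$, and cancel the series of $p_\g$. The result is
\begin{equation}\label{Enorm}
\mathcal N_k\doteq\prod_{i=1}^n\prod_{j=1}^{k_i}q_x\big((x_i-j)^2\big)\ \prod_{\alpha\in\Phi^+}\ \prod_{j\geq1,\ k-j\alpha\in\N_0^n}\frac{\langle x,\alpha^\vee\rangle-j}{\langle l,\alpha^\vee\rangle+j}.
\end{equation}

Now let $\lambda$ be dominant integral; equivalently, $x_1>\dots>x_n\geq\frac32$ lie in $\half+\Z$. This is necessary for $L(x)$ to be finite-dimensional. Suppose $l_1\geq\dots\geq l_n\geq0$. Then the denominators in \eqref{Enorm} are positive, as are the numerators for $\alpha=\ep_i+\ep_{i'}$ and $\alpha=2\ep_i$. For $\alpha=\ep_i-\ep_{i'}$, the index $j$ runs from $1$ to $k_i$. Therefore
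\begin{equation}\label{Ecrit}
w_k=0\text{ in }L(x)\iff\chi_x((x_i-j)^2)=0\text{ for some $i$ and some }1\leq j\leq k_i.
\end{equation}

If $L(x)$ is finite-dimensional, take $k=(\lambda_n+1)\ep_n$. Then $w_k$ has non-dominant weight, so it is zero in $L(x)$. Now \eqref{Ecrit} produces $b$.

Conversely, suppose $b$ exists, and let $d=x_n-b\leq\lambda_n+1$. Write $E=e_{2\ep_n}$ and $F=f_{2\ep_n}$. The weight spaces $\lambda-j\ep_n$ of $L(x)$ are spanned by monomials in the commuting elements $Y_n,F$ applied to $\vv$. By \eqref{Ecrit}, $w_{d\ep_n}=0$ in $L(x)$, so $Y_n^d\vv\in FL(x)$. Hence $F$ maps onto each of these weight spaces with $j\geq d$. By contravariance, $E$ is injective on them. It follows that $F^{\lambda_n+1}\vv=0$.

For $i<n$, the vector $f_{\ep_i-\ep_{i+1}}^{\lambda_i-\lambda_{i+1}+1}\vv$ is maximal, so it too is zero. Thus $\mathfrak U\g\cdot\vv$ is finite-dimensional, and $\g$ acts locally finitely on $L(x)$. There are only finitely many dominant weights below $\lambda$, so $L(x)$ is finite-dimensional. This proves (1).

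Since $b_i\geq x_{i+1}$ for $i<n$, every $l$ in the box in (2) is strictly dominant. So (2) follows from \eqref{Ecrit}. For (3), sum Weyl's character formula over the box, one row of the determinant at a time.
\end{proof}

Khare showed by an example that Weyl's theorem on complete reducibility can fail. We can now say exactly when it does.

\begin{cor}
For a representative $\chi$ of $\psi$, let $d(\chi)$ be the number of $b\in\half+\N_0$ with $\chi(b^2)=0$.
\begin{enumerate}
\item If $d(\chi)\geq1$, there are exactly $\binom{d(\chi)-1}{n}$ finite-dimensional $L(x)$ with $\chi_x=\chi$. If $d(\chi)=0$, there are none.
\item All finite-dimensional $H_\zeta$-modules are semisimple if and only if $d(\chi)\leq n+1$ for every $\chi$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) restates Theorem \ref{Tfd}(1). Finite-dimensional modules lie in $\calo$, where simple modules have no self-extensions. So (1) gives the ``if'' part of (2).

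Suppose $d(\chi)\geq n+2$. Let $x_1>\dots>x_n>b>b'$ be the $n+2$ largest of the numbers counted by $d(\chi)$. Write $q_x=(u-b'^2)q'$, and deform $\psi$ by replacing $q'$ with $q'+\varepsilon$. By Theorem \ref{Tfd}, for generic $\varepsilon$ the simple module of highest weight $x$ is finite-dimensional and strictly larger than $L(x)$. Over $\C[\varepsilon]$, the quotient of the Verma module by the radical of its form is free of that larger rank. Its fiber at $\varepsilon=0$ is finite-dimensional and standard cyclic, but not simple.
\end{proof}

\section{Verma modules for $n=1$}

Let $n=1$ and $G(u)=\psi(u^2)$. The module called $Z(r)$ in \cite{K} is our $Z(x)$ with $x=r+\frac32$. By Proposition \ref{Pcenter}(2), the constant $\alpha_{r,r-t+1}$ of \cite{K} is a fixed nonzero multiple of $G(r+\frac32)-G(t+\frac32)$. Let $\Omega$ be the set of roots of $G(u)-G(x)$ in $x+\Z$.

\begin{theorem}\label{Tone}\hfill
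\begin{enumerate}
\item If $x\notin\half+\Z$, then $\Lambda=\Omega$, and $[Z(y):L(z)]=1$ for all $y\geq z$ in $\Omega$.
\item Let $x\in\half+\Z$, and write $\Omega=\{\pm c_1,\dots,\pm c_d\}$ with $c_1>\dots>c_d>0$. Put $\kappa=1$ if $c_d$ is a multiple root, and $\kappa=0$ otherwise. Then $[Z(y):L(z)]=1$ if $y\geq z$ in $\Omega$ have the same sign, and
\[
[Z(c_i):L(-c_j)]=\mathbf 1_{i<j}+\mathbf 1_{j<d+\kappa}.
\]
\item In (2), $Z(c_d)$ is simple if and only if $d=1$ and $\kappa=0$. Otherwise $\Lambda=\Omega$, and the radical of $Z(c_d)$ is $Z(-c_{d-1+\kappa})$.
\item Every Verma module has length at most $\max(3m+1,2m+2)$. This bound is attained for every $m$.
\end{enumerate}
\end{theorem}

The module $Z(c_d)$ is the module $Z(t_k)$ of \cite{K}, so (3) answers the question posed there.

\begin{proof}
Only the $k$ coordinates of $\hat x$ congruent to $\pm x$ modulo $\Z$ matter. On these, $W$ has type $A_{k-1}$, $C_k$ or $D_k$, according as $x\notin\half\Z$, $x\in\Z$ or $x\in\half+\Z$. The group $W_I$ is the stabilizer of the first coordinate. So $\Lambda=\Omega$, except in type $D_1$, where $\Lambda=\{x\}$.

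The numbers in Theorem \ref{Tmain}(2) are thus the dimensions of the intersection cohomology stalks of Schubert varieties in $\mathbb P^{k-1}$, in $\mathbb P^{2k-1}$, or in a smooth quadric of dimension $2k-2$. In the first two cases these varieties are linear spaces, which gives (1).

In type $D_k$ with $k\geq2$, choose the sign of some $\mu_j$ so that the $k$ coordinates of $a$ are positive. Label the cells $1,\dots,k,\bar k,\dots,\bar1$, according to which coordinate of $a$ is moved to the first place, with a bar for a change of sign. They are listed in increasing order, except that $k$ and $\bar k$ are incomparable. The closures of $1,\dots,k,\bar k$ are linear spaces. For $j<k$, the closure of $\bar j$ is a cone over a smooth quadric of dimension $2(k-j)$, whose vertex is the union of the cells $i<j$. The stalk on the vertex is the primitive cohomology of this quadric, which has dimension $2$. Elsewhere the stalk has dimension $1$.

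The element $w_{c_i}$ corresponds to the last position of $c_i$ in $a$. The element $w_{-c_j}$ corresponds to the first position of $c_j$, barred. That position is $<k$ exactly when $j<d+\kappa$. This gives (2).

For (3), the radical of $Z(c_d)$ has the same character as $Z(-c_{d-1+\kappa})$, by (2). Its highest weight vector generates a Verma submodule, by the growth argument in the proof of Theorem \ref{Tblocks}.

For (4), the maximal length is $|\Omega|\leq2m+2$ in case (1). In case (2) it is $3d-2+\kappa$, where $d+\kappa\leq m+1$. The two bounds are attained when $\chi_x=\prod_{i=1}^{m+1}(u-c_i^2)$, with the $c_i$ distinct elements of $\N$ and of $\half+\N_0$ respectively.
\end{proof}

\section{Koszulity fails}\label{Skos}

Call a grading of a finite-dimensional algebra \emph{positive} if it is nonnegative and its degree zero part is semisimple. A Koszul grading is positive, and a Koszul algebra is quadratic.

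\begin{theorem}\label{Tkos}\hfill
\begin{enumerate}
\item Let $n=1$ and $\chi_x=(u-\frac94)(u-\frac14)^2$, with $x=\frac32$. The algebra of the block of $x$ is not quadratic.
\item Let $n\geq2$ and $M=m+2\geq7$. Let $a_1>\dots>a_M>0$ be real numbers in one coset of $\Z$, with $2a_1\notin\Z$. Take $\hat x=(a_1,a_2,x_3,\dots,x_n,a_3,\dots,a_M)$, with $x_3,\dots,x_n$ generic. The algebra of the block of $x$ admits no positive grading.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Number the weights $\frac32,\half,-\half,-\frac32$ as $1,2,3,4$, and write $Z_i,L_i,P_i$ for the corresponding modules. By Theorem \ref{Tone}, $Z_2\supset Z_3\supset Z_4$ is the radical series of $Z_2$. In $Z_1$, the vector $Y_1\vv$ generates a copy of $Z_2$, and the quotient has composition factors $L_1,L_3$.

Let $F=f_{2\ep_1}$. The radical of $Z_1$ is generated by $F\vv$, since $X_1F\vv\doteq Y_1\vv$. The weight of $F\vv$ does not occur in $L_1$, $L_2$ or $L_4$, and it occurs once in $L_3$. So the radical has simple head $L_3$. Hence $P_1=Z_1$ is uniserial, with layers
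\[
L_1,\ L_3,\ L_2,\ L_3,\ L_4.
\]
From the radicals of the Verma modules and duality, the quiver has exactly one arrow in each direction along the edges $1$--$3$, $2$--$3$ and $3$--$4$.

Suppose the algebra is quadratic. Degrees $2$ and $3$ of $P_1$ are spanned by the paths $1\to3\to2$ and $1\to3\to2\to3$. As only one arrow leaves $2$, degree $4$ of $P_1$ is then isomorphic to degree $2$ of $P_2$. The latter contains $L_1$ by duality, because $L_2$ occurs in degree $2$ of $P_1$. But degree $4$ of $P_1$ is $L_4$, a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
A positive grading of the block algebra induces one on the local ring $\mathcal E=\End P(y_0)$. We compute $\mathcal E$ by Theorem \ref{Tmain}(3). Here $W=S_M$, $W_I=S_{M-2}$ and $W_J=1$.

Put $b_i=a_i^2$, $\pi(u)=\prod(u-b_i)$ and $c_i=\pi'(b_i)$. Killing $t_3,\dots,t_n$ removes the generic coordinates. Killing the $s_j$ then expresses the remaining coordinates $v_1,\dots,v_M$ as power series in two variables $g_0,g_1$, through
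\[
\prod_{i=1}^M\big(u-(a_i+v_i)^2\big)=\pi(u)+g_0+g_1u.
\]
The relations in $C$ say that $(u-t_1)(u-t_2)$ divides $\prod(u-v_i)$. So killing $t_1,t_2$ kills the last two elementary symmetric functions of the $v_i$.

Let $\ell_i=g_0+b_ig_1$. Setting $u=(a_i+v_i)^2$ shows that $\ell_i/v_i$ is a unit, congruent to $-2a_i(c_i+g_1)$ modulo $\ell_i$. Therefore $\mathcal E=\C[[g_0,g_1]]/\mathfrak a$ with $\mathfrak a=(\Pi,\Gamma+\Gamma')$, where
\[
\Pi=\prod_i\ell_i,\qquad\Gamma=\sum_ia_ic_i\,\frac{\Pi}{\ell_i},\qquad\Gamma'=g_1\sum_ia_i\,\frac{\Pi}{\ell_i}.
\]
The forms $\Pi$ and $\Gamma$ are coprime, so the ideal of initial forms of $\mathfrak a$ is $(\Pi,\Gamma)$. We will use Lagrange's identity
\begin{equation}\label{Elag}
\sum_i\phi(b_i)/c_i=0\qquad\text{for every polynomial $\phi$ of degree at most }M-2.
\end{equation}

\emph{Claim.} Let $\eta$ be a homogeneous derivation of degree $j\in\{0,1\}$ with $\eta\Pi\in(\Pi,\Gamma)$. Then $\eta$ is the Euler derivation times a form of degree $j$.

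Write $\eta\Pi\equiv U\Gamma\bmod\Pi$, with $U$ a form of degree $j+1$. Put $\phi(b)=(\eta g_0+b\,\eta g_1)(-b,1)$ and $\upsilon(b)=U(-b,1)$. Evaluating at $(-b_i,1)$ gives $\phi(b_i)=a_ic_i\upsilon(b_i)$. The polynomial $\phi\bar\upsilon$ has degree at most $5\leq M-2$. So \eqref{Elag} gives $\sum a_i|\upsilon(b_i)|^2=0$. Thus $\phi$ vanishes at all the $b_i$, and so $\phi=0$. This means that $g_1\eta g_0=g_0\eta g_1$, which proves the claim.

Now suppose $\mathcal E$ is positively graded. Lift its grading derivation to a derivation $\xi=\xi_0+\xi_1+\cdots$ of $\C[[g_0,g_1]]$ that preserves $\mathfrak a$, with $\xi_j$ homogeneous of degree $j$. Positivity gives $\xi_0\neq0$. Since $\xi\Pi\in\mathfrak a$, the claim applies to $\xi_0$. After rescaling $\xi$, we may assume that $\xi_0$ is the Euler derivation.

Next, $\xi\Pi-M\Pi\in\mathfrak a$ begins with $\xi_1\Pi$. So $\xi_1=U\xi_0$ for a linear form $U$, by the claim. Finally, $(\xi-M+1)(\Gamma+\Gamma')\in\mathfrak a$ begins with $\Gamma'+(M-1)U\Gamma$. Hence $\Gamma'\equiv U'\Gamma\bmod\Pi$ for a linear form $U'$. Evaluating at $(-b_i,1)$ gives $U'(-b_i,1)=1/c_i$. Then \eqref{Elag} gives $\sum c_i^{-2}=0$, which is impossible because the $c_i$ are real.
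\end{proof}

\appendix
\section{Singular Soergel bimodules}

We collect the results of Williamson \cite{Wi} used above. They apply because the representation $\C^N$ of the Weyl group $W$ is reflection faithful.

Singular Soergel bimodules are the graded $(R^I,R^J)$-bimodules obtained from iterated induction and restriction between the invariant rings of standard parabolic subgroups, by taking shifts, sums and summands. They are modules over $C^{gr}$. For a double coset $y\ni w$, the \emph{standard bimodule} $R_y$ is the ring of invariants of $W_I\cap wW_Jw^{-1}$ in $R$. It is supported on the image of the graph $\{(wv,v)\}$. The ring $C^{gr}$ is free over $R^W$ and embeds in $\prod R_y$.

Enumerate the double cosets compatibly with the Bruhat order. A bimodule \emph{has a $\nabla$-flag} if the $i$th subquotient of its filtration by support is a finite sum of shifts of $R_{y_i}$, for every $i$. This does not depend on the enumeration \cite[Lemma 6.1.2]{Wi}.

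\begin{itemize}
\item[(A1)] Singular Soergel bimodules have $\nabla$-flags. Up to shift, the indecomposable ones are the $B_y$, one for each double coset. The flag of $B_y$ contains $R_y$ once, and otherwise only $R_z$ with $z$ below $y$ in the Bruhat order \cite[Theorems 1 and 2]{Wi}.
\item[(A2)] If $B$ is a singular Soergel bimodule and $U$ has a $\nabla$-flag, then the graded dimension of $\Hom(B,U)$ is an additive function of the graded multiplicities in that flag. This is contained in the homomorphism formula \cite[\S7]{Wi}. Hence $\Hom(B,-)$ preserves those exact sequences of such bimodules along which the multiplicities add.
\item[(A3)] The ungraded multiplicity of $R_z$ in $B_y$ is $P_{w_z,w_y}(1)$. This is \cite[Theorem 3]{Wi} together with Soergel's conjecture, proved in general in \cite{EW}.
\end{itemize}

\end{document}
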